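\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Evenly distributed sets without the pattern $\{x,x+y,xy\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a set $A\subset\N$ of positive natural density, evenly distributed in all residue classes and uncorrelated with every non-trivial linear phase, such that no $x,y\in\N$ satisfy
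\[
x,\ x+y,\ xy\in A.
\]
Thus Richter's density theorem for $\{x+y,xy\}$ does not extend to Moreira's three-point pattern. The density of $A$ is computed by decoupling the parity of the number of prime factors, and the size of the largest one, from quadratic phases with moving moduli. We also show that the density theorem of Bergelson and Moreira does not extend to this pattern in any countably infinite field, and we answer a question of Ku\'s on products of infinite sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Many partition theorems are explained by a density theorem: van der Waerden's theorem, for instance, follows from Szemer\'edi's. This paper asks whether the same is true of the following result.

\begin{theorem}[Moreira, \cite{Moreira}]\label{thm:moreira}
For every finite colouring of $\N$ there are $x,y\ge2$ such that $\{x,x+y,xy\}$ is monochromatic.
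\end{theorem}

The colouring theorem has since been extended to Hindman's conjecture on finite sums and products \cite{OpenAI}. On the density side there is an obvious obstacle, since the odd numbers do not even contain a pair $\{x+y,xy\}$. To exclude such examples, write
\[
d(A):=\lim_{N\to\infty}\frac{|A\cap[1,N]|}{N}
\]
when the limit exists, and call $A$ \emph{aperiodic} if $d(A\cap(q\N+a))=d(A)/q$ for all $q,a\in\N$. For pairs, Richter showed that congruences are the only obstacle.

\begin{theorem}[Richter, \cite{Richter}]\label{thm:richter}
Every aperiodic set $A\subset\N$ with $d(A)>0$ contains a pair $\{x+y,xy\}$.
\end{theorem}

In fact he introduced a density $d^\times$, positive on all such sets, and proved that $d^\times(A)>0$ suffices. Richter and Tsinas \cite{RT} then found a subadditive density whose positivity forces the triple $\{x,x+y,xy\}$. Their density is of a different kind: it involves an ergodic invariant mean and Bohr sets of multipliers (see \cite[Section~1.2]{Kus}).

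The situation in fields is similar. Let $K$ be a countably infinite field. A sequence $(F_N)$ of non-empty finite subsets of $K$ is a \emph{double F\o lner sequence} if $|F_N\triangle(F_N+b)|$ and $|F_N\triangle uF_N|$ are $o(|F_N|)$ for all $b\in K$ and $u\in K^*$.

\begin{theorem}[Bergelson--Moreira, \cite{BM}]\label{thm:bm}
If $E\subset K$ has positive upper density along a double F\o lner sequence, then $\{x+y,xy\}\subset E$ for some $x,y\in K^*$.
\end{theorem}

Dense subsets of large prime fields contain the full triple, by a theorem of Shkredov \cite{Shkredov}. For actions of the affine group of $K$, Kousek \cite{Kousek} obtained the corresponding triple recurrence under an ergodicity assumption. These results leave the following question open.

\begin{question}\label{q:main}
Can the point $x$ be added in Theorems~\ref{thm:richter} and~\ref{thm:bm}? In particular, does every aperiodic set of positive natural density contain a triple $\{x,x+y,xy\}$?
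\end{question}

We also consider infinite patterns. Kra, Moreira, Richter and Robertson \cite{KMRR} asked whether dense sets contain a sumset of two infinite sets together with a shift of their product set. Li and Su \cite{LiSu} and Andreevski (see \cite[Proposition~1.3]{Kus}) gave counterexamples. Ku\'s showed that a triangular version of the pattern does occur, and posed the intermediate case.

\begin{question}[Ku\'s, {\cite[Question~1.4]{Kus}}]\label{q:kus}
Let $A\subset\N$ have positive upper logarithmic density. Are there increasing sequences $(x_i)$ and $(y_j)$ with $x_i+y_j-1\in A$ for all $j<i$ and $x_iy_j\in A$ for all $i,j$?
\end{question}

\subsection{Main results}
Both questions have negative answers. We write $e(t)=e^{2\pi it}$.

\begin{theorem}\label{thm:main}
Let $\delta=2^{-15}\log(10/9)$. There is a set $A\subset\N$ with the following properties.
\begin{enumerate}
\item No $x,y\in\N$ satisfy $x,\,x+y,\,xy\in A$.
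\item For every $\beta\in\R$,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\one_A(n)e(\beta n)=
\begin{cases}\delta,&\beta\in\Z,\\0,&\beta\notin\Z.\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:construction} and Proposition~\ref{prop:decoupling}.
\end{proof}

\begin{corollary}\label{cor:main}
There is an aperiodic set of positive natural density that contains no triple $\{x,x+y,xy\}$. In particular, $d^\times(A)>0$ does not force this pattern.
\end{corollary}
\begin{proof}
Expand the indicator of a residue class in additive characters, and apply Theorem~\ref{thm:main}(2) with $\beta\in\Q$.
\end{proof}

So the density in \cite{RT} cannot be replaced by $d^\times$, or by any density that is positive on all aperiodic sets of positive natural density. The next result settles the field case of Question~\ref{q:main}. Let $\mathcal A_K$ be the group of maps $v\mapsto uv+b$ with $u\in K^*$ and $b\in K$. In an action of $\mathcal A_K$ we write $A_b$ and $M_u$ for the images of $v\mapsto v+b$ and $v\mapsto uv$.

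\begin{theorem}\label{thm:fields}
Let $K$ be a countably infinite field.
\begin{enumerate}
\item There are an ergodic probability-preserving action of $\mathcal A_K$ and a set $B$ of positive measure such that $B\cap A_u^{-1}B\cap M_u^{-1}B=\varnothing$ for all $u\in K^*$.
\item There are a double F\o lner sequence $(F_N)$ and a set $E\subset K$ with
\[
\liminf_{N\to\infty}\frac{|E\cap F_N|}{|F_N|}>0
\]
such that no $x,y\in K$ satisfy $x,\,x+y,\,xy\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:fields}.
\end{proof}

In Question~\ref{q:kus}, the multiplicative condition already fails on its own, even for very dense sets and even if shifts are allowed.

\begin{theorem}\label{thm:products}
For every $\eps>0$ there is $A\subset\N$ with $d(A)>1-\eps$ such that $BC+t\not\subset A$ for all infinite $B,C\subset\N$ and all $t\in\Z$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:products}.
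\end{proof}

\subsection{A brief outline of the proof of Theorem~\ref{thm:main}}
We use different obstructions for different relative sizes of $x$ and $y$, and then show that they can all be imposed at once.

\smallskip
\noindent\emph{Separating the sizes.}
Every $n\in A$ will have a prime factor larger than $n^{9/10}$. If $xy\in A$, then either $y<x^{1/9}$ or $x<y^{1/9}$.

\smallskip
\noindent\emph{Small $y$.}
We use the identity $(x+y)^2-x^2=2xy+y^2$ modulo a prime $Q$ much larger than $y^2$ and much smaller than $x$. If $n^2/Q$ is close to an integer for $n=x$ and $n=x+y$, then so is $2xy/Q$. We forbid this by requiring $2n/Q$ to be far from the integers for $n\in A$. The modulus grows with $n$, so it creates no fixed congruence bias.

\smallskip
\noindent\emph{Small $x$.}
Now $\log(xy)$ is very close to $\log x+\log(x+y)$, so the three numbers $T\log x$, $T\log(x+y)$ and $T\log(xy)$ cannot all be near $1/2$ modulo $1$. A logarithmic obstruction with fixed $T$ appears in Andreevski's example \cite[Proposition~1.3]{Kus}, but such sets have no natural density. We let $T$ tend to infinity. Each new $T$ is chosen so that $e(T\log n)$ imitates the Liouville function at the much smaller scales, and $A$ is kept inside a level set of that function. This way of choosing $T$ is modelled on a construction of Matom\"aki, Radziwi\l\l\ and Tao \cite[Appendix~B]{MRT}.

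\smallskip
\noindent\emph{Decoupling.}
Under dilation by a fixed prime, the two conditions on the factorization of $n$ change almost always by at most a sign, and the logarithmic phases change by a constant. Comparing two prime dilates therefore cancels all of them and leaves a quadratic exponential sum. K\'atai's criterion turns this into asymptotic independence.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains notation and analytic lemmas. In Section~\ref{sec:construction} we build $A$ and deduce Theorem~\ref{thm:main} from a decoupling statement, which is proved in Section~\ref{sec:decoupling}. Sections~\ref{sec:fields} and~\ref{sec:products} prove Theorems~\ref{thm:fields} and~\ref{thm:products}; they are independent of the earlier sections. Section~\ref{sec:further} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\T=\R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ denotes a prime. As usual, $\Omega(n)$ counts the prime factors of $n$ with multiplicity, $\lambda(n)=(-1)^{\Omega(n)}$, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$. For a finite set $\cP$ of primes, put
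\[
\omega_\cP(n)=\#\{p\in\cP:p\mid n\},\qquad L_\cP=\sum_{p\in\cP}\frac1p .
\]
The Chinese remainder theorem gives
\begin{equation}\label{eq:variance}
\lim_{N\to\infty}\frac1N\sum_{n\le N}(\omega_\cP(n)-L_\cP)^2
=\sum_{p\in\cP}\frac1p\Bigl(1-\frac1p\Bigr)\le L_\cP .
\end{equation}

\subsection{An orthogonality criterion}
We need K\'atai's criterion \cite{Katai} (see also \cite{BSZ}) for test functions that vary with the length of the sum. The usual proof applies, and we include it.

\begin{lemma}\label{lem:katai}
Let $g:\N\to\mathbb C$ be bounded by $1$. Assume that for each prime $p$ there is $c_p$ with $|c_p|=1$ such that $g(pn)=c_pg(n)$ outside a set of $n$ of density zero. Let $N_i\to\infty$, and let $\psi_i:\N\to\mathbb C$ be bounded by $1$ and satisfy
\[
\sum_{n\le N_i/\max(p,q)}\psi_i(pn)\overline{\psi_i(qn)}=o(N_i)
\]
for all distinct primes $p,q$. Then $\sum_{n\le N_i}g(n)\psi_i(n)=o(N_i)$.
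\end{lemma}

\begin{proof}
Fix a non-empty finite set $\cP$ of primes, put $L=L_\cP$, and drop the index $i$. By \eqref{eq:variance} and the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_{n\le N}g(n)\psi(n)-\frac1L\sum_{n\le N}\omega_\cP(n)g(n)\psi(n)\Bigr|\le(L^{-1/2}+o(1))N .
\]
The assumption on $g$ gives
\[
\sum_{n\le N}\omega_\cP(n)g(n)\psi(n)
=\sum_{m\le N}g(m)\sum_{p\in\cP,\ p\le N/m}c_p\psi(pm)+o(N).
\]
By the Cauchy--Schwarz inequality in $m$, the squared modulus of the double sum is at most
\[
N\sum_{p,q\in\cP}\Bigl|\sum_{m\le N/\max(p,q)}\psi(pm)\overline{\psi(qm)}\Bigr|\le(L+o(1))N^2 .
\]
Hence $\limsup N^{-1}|\sum_{n\le N}g(n)\psi(n)|\le2L^{-1/2}$, and $L$ can be taken arbitrarily large.
\end{proof}

\subsection{Quadratic sums}
The following form of Weyl's estimate is standard.

\begin{lemma}\label{lem:weyl}
Let $D\ge3$ be odd and let $r$ be coprime to $D$. Uniformly in $\gamma\in\R$ and $M\ge1$,
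\[
\Bigl|\sum_{n\le M}e\Bigl(\frac{rn^2}{D}+\gamma n\Bigr)\Bigr|\ll M\Bigl(\frac{\log D}{D}\Bigr)^{1/2}+D .
\]
\end{lemma}

\begin{proof}
Let $S$ be the sum over a block of $D$ consecutive integers. Expanding $|S|^2$ and summing geometric series gives
\[
|S|^2\le D+\sum_{h=1}^{D-1}\|2rh/D\|^{-1}\ll D\log D .
\]
The interval $[1,M]$ consists of at most $M/D$ such blocks and fewer than $D$ further integers.
\end{proof}

\subsection{Integers with a dominant prime factor}
Put
\[
G=\{n\in\N:P^+(n)>n^{9/10}\},\qquad g_0=\one_G,\qquad g_1=\lambda\one_G .
\]

\begin{lemma}\label{lem:stable}
For each prime $p$ and each $\nu\in\{0,1\}$, we have $g_\nu(pn)=(-1)^\nu g_\nu(n)$ outside a set of $n$ of density zero.
\end{lemma}

\begin{proof}
Since $\lambda(pn)=-\lambda(n)$, it is enough to treat $\nu=0$. The integers with $P^+(n)<p$ have density zero. For the others $P^+(pn)=P^+(n)$, so $\one_G(pn)\ne\one_G(n)$ forces
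\[
n^{9/10}<P^+(n)\le(pn)^{9/10}.
\]
Fix $\eta>0$. The number of such $n\in(\eta N,N]$ is at most $N\sum1/\ell$, where $\ell$ runs over the primes in $((\eta N)^{9/10},(pN)^{9/10}]$. By Mertens' theorem this is $O_{p,\eta}(N/\log N)$.
\end{proof}

For $\nu\in\{0,1\}$ and $\beta\in\R$, define $m(\nu,\beta)=\log(10/9)$ if $\nu=0$ and $\beta\in\Z$, and $m(\nu,\beta)=0$ otherwise.

\begin{lemma}\label{lem:mean}
Let $\nu\in\{0,1\}$, $\beta\in\Q$ and $\tau_0>0$. As $N\to\infty$, uniformly for $|\tau|\le\tau_0$,
\[
\frac1N\sum_{n\le N}g_\nu(n)e(\beta n+\tau\log n)
=m(\nu,\beta)\frac{e(\tau\log N)}{1+2\pi i\tau}+o(1).
\]
\end{lemma}

\begin{proof}
First let $\tau=0$, and write $\beta=u/v$ in lowest terms with $v\ge1$. Each $n\in G$ is uniquely of the form $ap$ with $p>a^9$, and every such product lies in $G$. Therefore
\[
\sum_{n\le N}g_\nu(n)e(\beta n)
=(-1)^\nu\sum_{a\le N^{1/10}}\lambda(a)^\nu\sum_{a^9<p\le N/a}e(\beta ap).
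\]
Removing the condition $p>a^9$ costs $O(N^{1/10}\pi(N^{9/10}))=O(N/\log N)$. By the prime number theorem in progressions, as $z\to\infty$ and uniformly in $a$,
\[
\sum_{p\le z}e(\beta ap)=(c(a)+o(1))\frac z{\log z},\qquad
c(a):=\frac1{\varphi(v)}\sum_{r\in(\Z/v\Z)^*}e\Bigl(\frac{uar}v\Bigr).
\]
The weights $w(a)=1/(a\log(N/a))$ are decreasing on $[1,N^{1/10}]$, each of them tends to $0$, and their sum tends to $\int_0^{1/10}(1-s)^{-1}ds=\log(10/9)$. Hence
\[
\frac1N\sum_{n\le N}g_\nu(n)e(\beta n)=(-1)^\nu\sum_{a\le N^{1/10}}\lambda(a)^\nu c(a)w(a)+o(1).
\]
The function $c$ is periodic, with mean $1$ if $v=1$ and mean $0$ otherwise. The function $\lambda c$ has mean $0$, since $\lambda$ has mean $0$ in every progression. Partial summation now gives the limit $m(\nu,\beta)$.

For general $\tau$, write $\sum_{n\le z}g_\nu(n)e(\beta n)=m(\nu,\beta)z+R(z)$, where $R(z)=o(z)$. Another partial summation gives the stated main term, with an error
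\[
\ll\frac1N\Bigl(1+|R(N)|+|\tau|\int_1^N\frac{|R(z)|}z\,dz\Bigr).
\]
This tends to $0$ uniformly for $|\tau|\le\tau_0$.
\end{proof}

\section{Proving Theorem~\ref{thm:main} assuming the decoupling statement}\label{sec:construction}

\subsection{Two sequences of scales}
Let $Y_k=2^{2^k}$, so that $Y_{k+1}=Y_k^2$. For each $k\ge6$, Bertrand's postulate provides a prime $Q_k$ with
\begin{equation}\label{eq:Q}
Y_k^{1/2}<Q_k<2Y_k^{1/2}.
\end{equation}
These primes are odd and distinct.

The second sequence grows much faster. Put $T_0=1$ and $X_0=2$. For $j\ge1$ we choose first a real number $T_j$ and then an integer $X_j$ such that the following hold.
\begin{itemize}
\item[(P1)] $T_j\ge jT_{j-1}$, and $\|T_j\log n-\Omega(n)/2\|\le1/8$ for all $1\le n<X_{j-1}$.
\item[(P2)] $X_j\ge X_{j-1}^2$ and $X_j^{8/9}>16T_j$.
\item[(P3)] The error term in Lemma~\ref{lem:mean} has modulus at most $1/j$ whenever $N\ge X_j/2$, $|\tau|\le jT_j$, $\nu\in\{0,1\}$, and $\beta$ has denominator at most $j$.
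\end{itemize}
To obtain (P1), note that the logarithms of the primes are linearly independent over $\Q$. By Kronecker's theorem there are arbitrarily large $T$ with
\[
\|T\log p-1/2\|\le\frac1{8\log_2X_{j-1}}\qquad\text{for all }p<X_{j-1},
\]
and $\Omega(n)\le\log_2X_{j-1}$ for $n<X_{j-1}$. Once $T_j$ is fixed, (P2) and (P3) hold for all large $X_j$, because (P3) involves only finitely many $\beta$ modulo $1$.

\subsection{The set}
Put $n_0=\max(Y_7,X_3)$. Let $A$ consist of the integers $n\ge n_0$ that satisfy all of the following.
\begin{itemize}
\item[(A1)] $n\in G$.
\item[(A2)] $\Omega(n)$ is odd.
\item[(A3)] $\|n^2/Q_k\|\le1/16$ and $\|2n/Q_k\|\ge1/4$ for both indices $k$ with $Y_k\le n<Y_{k+2}$.
\item[(A4)] $\|T_j\log n-1/2\|\le1/8$ for all three indices $j$ with $X_j\le n<X_{j+3}$.
\end{itemize}
For $n\ge n_0$, define $k(n)\ge7$ and $j(n)\ge3$ by
\[
Y_{k(n)}\le n<Y_{k(n)+1},\qquad X_{j(n)}\le n<X_{j(n)+1}.
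\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $x,x+y,xy\in A$. The prime $P^+(xy)$ divides $x$ or $y$, so (A1) gives $\max(x,y)>(xy)^{9/10}$. Hence $y<x^{1/9}$ or $x<y^{1/9}$.

\smallskip
\noindent\emph{Case 1: $y<x^{1/9}$.}
Let $k=k(x)$. Then $x<Y_k^2$ and $y<Y_k^{2/9}$, so $x$, $x+y$ and $xy$ all lie in $[Y_k,Y_{k+2})$. Since $k\ge7$, \eqref{eq:Q} gives $y^2/Q_k<Y_k^{-1/18}<1/8$. Applying (A3) to $x$ and $x+y$, we get
\[
\Bigl\|\frac{2xy}{Q_k}\Bigr\|
\le\Bigl\|\frac{(x+y)^2}{Q_k}\Bigr\|+\Bigl\|\frac{x^2}{Q_k}\Bigr\|+\frac{y^2}{Q_k}
<\frac1{16}+\frac1{16}+\frac18=\frac14 .
\]
This contradicts (A3) for $xy$.

\smallskip
\noindent\emph{Case 2: $x<y^{1/9}$.}
Let $s=x+y$ and $j=j(s)$. As $2\le x<y$, we have
\[
X_j\le s<2y\le xy<s^2<X_{j+1}^2\le X_{j+2}.
\]
Put $i=j$ if $x<X_{j-1}$, and $i=j-1$ otherwise. In both cases $s$ and $xy$ lie in $[X_i,X_{i+3})$, so (A4) applies to them with the index $i$. We also have
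\[
\|T_i\log x-1/2\|\le1/8 .
\]
Indeed, if $i=j$ this follows from (P1) and (A2). If $i=j-1$, then $X_i\le x<X_{i+3}$ and it follows from (A4).

Since $\log x+\log s-\log(xy)=\log(1+x/y)$, the three bounds imply
\[
\|T_i\log(1+x/y)\|\ge\frac12-\frac38=\frac18 .
\]
On the other hand, $y>s/2\ge X_i/2$, so (P2) gives
\[
0<T_i\log(1+x/y)<T_iy^{-8/9}<2T_iX_i^{-8/9}<\frac18 .
\]
This is a contradiction.
\end{proof}

\subsection{The density}
For $k\ge7$ and $j\ge3$, define $\Phi_{k,j}:\N\to\T^7$ by
\[
\Phi_{k,j}(n)=\Bigl(\frac{n^2}{Q_k},\frac{2n}{Q_k},\frac{n^2}{Q_{k-1}},\frac{2n}{Q_{k-1}},
T_j\log n,\,T_{j-1}\log n,\,T_{j-2}\log n\Bigr).
\]
For $n\ge n_0$ put $\Phi(n)=\Phi_{k(n),j(n)}(n)$.

\begin{proposition}\label{prop:decoupling}
For all $\nu\in\{0,1\}$, $\beta\in\R$ and $\mathbf h\in\Z^7$,
\[
\lim_{N\to\infty}\frac1N\sum_{n_0\le n\le N}g_\nu(n)e\bigl(\beta n+\mathbf h\cdot\Phi(n)\bigr)
=\begin{cases}m(\nu,\beta),&\mathbf h=0,\\0,&\mathbf h\ne0.\end{cases}
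\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), assuming Proposition~\ref{prop:decoupling}]
Conditions (A3) and (A4) say that $\Phi(n)\in W$, where
\[
W=\Bigl(\bigl[-\tfrac1{16},\tfrac1{16}\bigr]\times\bigl[\tfrac14,\tfrac34\bigr]\Bigr)^2\times\bigl[\tfrac38,\tfrac58\bigr]^3\subset\T^7 .
\]
This box has measure $2^{-14}$. For $n\ge n_0$,
\[
\one_A(n)=\tfrac12\bigl(g_0(n)-g_1(n)\bigr)\one_W(\Phi(n)),
\]
and $0\le\frac12(g_0-g_1)\le g_0$.

Given $\eta>0$, choose real trigonometric polynomials $F_-\le\one_W\le F_+$ with $\int(F_+-F_-)<\eta$. Replacing $\one_W$ by $F_-$ changes the average of $\one_A(n)e(\beta n)$ by at most
\[
\frac1N\sum_{n_0\le n\le N}g_0(n)(F_+-F_-)(\Phi(n)).
\]
By Proposition~\ref{prop:decoupling}, this has a limit smaller than $\eta$. After the replacement, the same proposition shows that the average converges to $\frac12m(0,\beta)\int F_-$. Letting $\eta\to0$ gives the limit $2^{-15}m(0,\beta)$, as required.
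\end{proof}

\section{Decoupling under prime dilations}\label{sec:decoupling}

This section proves Proposition~\ref{prop:decoupling}. The case $\nu=0$, $\beta\in\Z$, $\mathbf h=0$ is contained in Lemma~\ref{lem:mean}. From now on we fix any other triple $(\nu,\beta,\mathbf h)$, and must show that the limit is $0$. Write
\[
\psi_{k,j}(n)=e\bigl(\beta n+\mathbf h\cdot\Phi_{k,j}(n)\bigr).
\]

\subsection{Frozen scales}
We first keep $k$ and $j$ constant in the sum.

\begin{lemma}\label{lem:frozen}
Let $(k,j,N)$ run through a sequence with $k,j\to\infty$ and $N\ge\frac12\max(Y_k,X_j)$. Then
\[
\sum_{n\le N}g_\nu(n)\psi_{k,j}(n)=o(N).
\]
\end{lemma}

\begin{proof}
Write $\mathbf h=(h_1,\dots,h_7)$.

\smallskip
\noindent\emph{Case 1: $(h_1,h_2,h_3,h_4)\ne0$, or $\beta$ is irrational.}
By Lemma~\ref{lem:stable} we may apply Lemma~\ref{lem:katai} with $g=g_\nu$. Fix distinct primes $p,q$, and put $M=N/\max(p,q)$. The logarithmic phases contribute only a constant of modulus $1$ to $\psi_{k,j}(pn)\overline{\psi_{k,j}(qn)}$. It therefore suffices to show that
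\[
S:=\sum_{n\le M}e(\alpha n^2+\gamma n)=o(M),
\]
where
\[
\alpha=(p^2-q^2)\Bigl(\frac{h_1}{Q_k}+\frac{h_3}{Q_{k-1}}\Bigr),\qquad
\gamma=(p-q)\Bigl(\beta+\frac{2h_2}{Q_k}+\frac{2h_4}{Q_{k-1}}\Bigr).
\]
By \eqref{eq:Q},
\begin{equation}\label{eq:small-modulus}
Q_kQ_{k-1}<4Y_k^{3/4}=o(M).
\end{equation}

Suppose that $(h_1,h_3)\ne0$. For large $k$, the reduced denominator $D$ of $\alpha$ is one of $Q_k$, $Q_{k-1}$ and $Q_kQ_{k-1}$. Thus $D$ is odd, $D\to\infty$ and $D=o(M)$. Lemma~\ref{lem:weyl} gives $S=o(M)$.

Suppose that $h_1=h_3=0$, so that $|S|\le1/(2\|\gamma\|)$ whenever $\gamma\notin\Z$. If $\beta$ is irrational, then $\gamma$ tends to $(p-q)\beta\notin\Z$, and $S=O(1)$. If $\beta$ is rational with denominator $v$, then $(h_2,h_4)\ne0$. For large $k$, the reduced denominator of $\gamma$ is then divisible by $Q_k$ or by $Q_{k-1}$, and it divides $vQ_kQ_{k-1}$. Hence $|S|\le vQ_kQ_{k-1}=o(M)$ by \eqref{eq:small-modulus}.

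\smallskip
\noindent\emph{Case 2: $h_1=h_2=h_3=h_4=0$, and $\beta$ is rational.}
Here $\psi_{k,j}(n)=e(\beta n+\tau\log n)$ with
\[
\tau=h_5T_j+h_6T_{j-1}+h_7T_{j-2}.
\]
For large $j$ we have $|\tau|\le jT_j$, and the denominator of $\beta$ is at most $j$. So (P3) gives
\[
\frac1N\Bigl|\sum_{n\le N}g_\nu(n)\psi_{k,j}(n)\Bigr|\le\frac{m(\nu,\beta)}{|1+2\pi i\tau|}+\frac1j .
\]
If $(h_5,h_6,h_7)\ne0$, then $|\tau|\to\infty$, because $T_j\ge jT_{j-1}$. Otherwise $\mathbf h=0$, and then $m(\nu,\beta)=0$ by our choice of the triple. In both cases the right side tends to $0$.
\end{proof}

\subsection{Moving scales}
\begin{proof}[Proof of Proposition~\ref{prop:decoupling}]
Fix $\eta\in(0,1)$. For large $N$, the interval $(\eta N,N]$ contains at most one $Y_k$ and at most one $X_j$. Its integers therefore split into at most three non-empty intervals $\{N'+1,\dots,N''\}$ on which $k(n)$ and $j(n)$ are constant.

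On such an interval, with constant values $k$ and $j$, we have
\[
N\ge N''>N'\ge\max(Y_k,X_j)-1\ge\tfrac12\max(Y_k,X_j).
\]
Moreover $k,j\to\infty$ as $N\to\infty$. The sum of $g_\nu\psi_{k,j}$ over the interval is the difference of the sums up to $N''$ and up to $N'$, and both are $o(N)$ by Lemma~\ref{lem:frozen}. The integers $n\le\eta N$ contribute at most $\eta N$. Since $\eta$ is arbitrary, the limit is $0$.
\end{proof}

\section{Countable fields}\label{sec:fields}

Throughout this section, put
\[
I=\{t\in\T:\|t\|<1/8\},\qquad J=\{t\in\T:\|t\|\ge1/4\}.
\]
The difference of two elements of $I$ never lies in $J$.

\subsection{An affine action}
The following action is a limiting form of (A3), in which the term $y^2/Q$ has disappeared. Let $\widehat K$ be the compact group of homomorphisms $(K,+)\to\T$. For $\theta\in\widehat K$ and $b\in K$, define $\theta^b\in\widehat K$ by $\theta^b(a)=\theta(ab)$. On $\widehat K\times\widehat K$, set
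\[
A_b(\phi,\theta)=(\phi+\theta^b,\theta),\qquad M_u(\phi,\theta)=(\phi^{u^2},\theta^u).
\]
We have $A_bA_{b'}=A_{b+b'}$ and $M_uM_{u'}=M_{uu'}$, and
\[
M_uA_b(\phi,\theta)=(\phi^{u^2}+\theta^{bu^2},\theta^u)=A_{ub}M_u(\phi,\theta).
\]
So these maps define an action of $\mathcal A_K$ by continuous automorphisms, and it preserves Haar measure.

\begin{proof}[Proof of Theorem~\ref{thm:fields}(1)]
On the dual group $K^2$, the map $M_u$ acts by $(a,c)\mapsto(au^2,cu)$. Every non-zero element has an infinite orbit, so the action is ergodic. Put
\[
B=\{(\phi,\theta):\phi(1)\in I,\ \theta(1)\in J\}.
\]
The values $\phi(1)$ and $\theta(1)$ are independent. They are uniformly distributed on $\T$ in characteristic $0$, and on $\frac1p\Z/\Z$ in characteristic $p$. In each case $I$ and $J$ have positive measure, and hence so does $B$.

Suppose that $(\phi,\theta)$ and its images under $A_u$ and $M_u$ all lie in $B$. Then $\phi(1)\in I$, $\phi(1)+\theta(u)\in I$ and $\theta(u)\in J$, which is impossible.
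\end{proof}

\subsection{Passage to a subset of the field}
We add a coordinate that plays the role of (A2) and (A4). Fix a non-trivial homomorphism $\chi:K^*\to\T$, and put
\[
S=\{u\in K^*:\chi(u)\in J\}.
\]
Extend the action to $Z=\widehat K\times\widehat K\times\T$ by letting $A_b$ fix the last coordinate and $M_u$ add $\chi(u)$ to it. Write $U_f$ for the action of $f\in\mathcal A_K$, let $\mu$ be Haar measure on $Z$, and put $B'=B\times I$. Then $\mu(B')>0$, and we have the following.
\begin{itemize}
\item[(B1)] $B'\cap A_u^{-1}B'\cap M_u^{-1}B'=\varnothing$ for all $u\in K^*$.
\item[(B2)] $B'\cap U_f^{-1}B'=\varnothing$ whenever $f(v)=uv+b$ with $u\in S$.
\end{itemize}

\begin{lemma}\label{lem:S}
Every double F\o lner sequence satisfies $\liminf_N|S\cap F_N|/|F_N|\ge1/3$.
\end{lemma}

\begin{proof}
A non-trivial subgroup of $\T$ meets $[1/3,1/2]$, so there is $u_0$ with $\chi(u_0)\in[1/3,1/2]$. For every $t\in\T$, one of $t$, $t+\chi(u_0)$ and $t+2\chi(u_0)$ lies in $J$. Thus
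\[
K^*=S\cup u_0^{-1}S\cup u_0^{-2}S .
\]
Each of these three sets has $|S\cap F_N|+o(|F_N|)$ elements in $F_N$, and $|F_N|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}(2)]
The countable group $\mathcal A_K$ is solvable, so it has a left F\o lner sequence $(\Psi_N)$. We regard its elements as polynomials of degree one. Following \cite{BM}, we obtain $F_N$ by evaluating them at a suitable point:
\[
F_N=\{f(t_N):f\in\Psi_N\}.
\]

\smallskip
\noindent\emph{Step 1: Choosing the points.}
Suppose that $F_1,\dots,F_{N-1}$ are defined. Let $\mathcal L_N$ be the finite set consisting of $\Psi_N$ and the constant polynomials with values in $F_1\cup\dots\cup F_{N-1}$. Since $K$ is infinite, we can choose $t_N$ that is not a root of any non-zero polynomial of the form
\[
f_1-f_2\qquad\text{or}\qquad f_1(f_2-f_1)-f_3,\qquad f_1,f_2,f_3\in\mathcal L_N .
\]
Then $f\mapsto f(t_N)$ is injective on $\Psi_N$, and $F_N$ is disjoint from the earlier sets. For $h\in\mathcal A_K$ we have $|h(F_N)\triangle F_N|\le|h\Psi_N\triangle\Psi_N|$. So $(F_N)$ is a double F\o lner sequence.

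\smallskip
\noindent\emph{Step 2: Choosing the set.}
For $z\in Z$, consider
\[
E_N(z)=S\cap\{f(t_N):f\in\Psi_N,\ U_fz\in B'\}.
\]
Its average size is $\mu(B')|S\cap F_N|$. Choose $z_N$ for which $E_N:=E_N(z_N)$ is at least this large, and put $E=\bigcup_NE_N$. By Lemma~\ref{lem:S}, the lower density of $E$ along $(F_N)$ is at least $\mu(B')/3$.

\smallskip
\noindent\emph{Step 3: Excluding the pattern.}
Suppose that $x,x+y,xy\in E$. As $E\subset S\subset K^*$, we have $x\in S$ and $y\ne0$. Let $N$ be the largest index for which $E_N$ contains one of the three elements. Write
\[
x=f_1(t_N),\qquad x+y=f_2(t_N),\qquad xy=f_3(t_N),
\]
where $f_i\in\Psi_N$ if the corresponding element lies in $E_N$, and $f_i$ is constant otherwise. At least one $f_i$ is non-constant, and every non-constant $f_i$ satisfies $U_{f_i}z_N\in B'$. The choice of $t_N$ gives the polynomial identity
\[
f_1(f_2-f_1)=f_3 .
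\]

If $f_1$ is non-constant, comparing degrees shows that $f_2-f_1$ is the constant $y$. Then $f_2=f_1+y$ and $f_3=yf_1$ are both non-constant. So $U_{f_1}z_N$ and its images under $A_y$ and $M_y$ all lie in $B'$, contradicting (B1).

If $f_1$ is the constant $x$, then $f_3=h\circ f_2$ with $h(v)=xv-x^2$. Hence $f_2$ and $f_3$ are both non-constant, and $U_{f_2}z_N\in B'\cap U_h^{-1}B'$. Since $x\in S$, this contradicts (B2).
\end{proof}

\section{Products of infinite sets}\label{sec:products}

We use periodic product-free sets of density close to $1$, which go back to Kurlberg, Lagarias and Pomerance \cite{KLP}. We combine them over all shifts in the manner of Straus's example of a dense set with no shifted infinite set of finite sums (see \cite{BBHS}).

\begin{proof}[Proof of Theorem~\ref{thm:products}]
We may assume that $\eps<1$. Since $\sum1/p$ diverges and $\sum1/p^2$ converges, there are pairwise disjoint non-empty finite sets of primes $\cP_1,\cP_2,\dots$ with
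\[
\frac9{L_k}+\sum_{p\in\cP_k}\frac1{p^2}<\eps2^{-k},\qquad L_k:=L_{\cP_k}.
\]
Put $D_k=\prod_{p\in\cP_k}p^2$, and let $H_k$ be the set of $n\in\Z$ such that
\[
p^2\nmid n\ \text{ for all }p\in\cP_k,\qquad|\omega_{\cP_k}(n)-L_k|<L_k/3 .
\]
This set has period $D_k$. By \eqref{eq:variance} and Chebyshev's inequality, its density $\delta_k$ exceeds $1-\eps2^{-k}$. It has two further properties.
\begin{itemize}
\item[(H1)] If $a$ is coprime to $D_k$, then $an\in H_k$ if and only if $n\in H_k$.
\item[(H2)] If $b,c\in H_k$, then $bc\notin H_k$.
\end{itemize}
The first is immediate. For the second, if no $p\in\cP_k$ divides both $b$ and $c$, then $\omega_{\cP_k}(bc)>4L_k/3$. Otherwise $p^2\mid bc$ for some $p\in\cP_k$.

Let $(t_k)$ be a sequence in which every integer occurs infinitely often, and define
\[
A=\{n\in\N:n-t_k\in H_k\text{ for every }k\text{ with }D_k\le n\}.
\]

\smallskip
\noindent\emph{Step 1: The density.}
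For $r\ge1$, let $A_r$ be the set of $n\in\N$ with $n-t_k\in H_k$ for all $k\le r$. By the Chinese remainder theorem, $d(A_r)=\prod_{k\le r}\delta_k$. The set $A\setminus A_r$ is finite.

For every $k$ and $N$, the number of $n\in[D_k,N]$ with $n-t_k\notin H_k$ is at most $2N(1-\delta_k)$. Summing over $k>r$ shows that $A_r\setminus A$ has upper density at most $2\eps2^{-r}$. Letting $r\to\infty$, we find that $d(A)$ exists and
\[
d(A)=\prod_{k\ge1}\delta_k>1-\eps .
\]

\smallskip
\noindent\emph{Step 2: Excluding the products.}
Suppose that $BC+t\subset A$ with $B$ and $C$ infinite. Fix $b_0\in B$ and $c_0\in C$. Because the sets $\cP_k$ are disjoint, there is $k$ such that $t_k=t$ and $b_0c_0$ is coprime to $D_k$. Choose $b\in B$ and $c\in C$ larger than $D_k+|t|$. The definition of $A$ gives
\[
b_0c,\ bc_0,\ bc\in H_k .
\]
By (H1), both $b$ and $c$ lie in $H_k$. This contradicts (H2).
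\end{proof}

A set with a natural density has the same logarithmic density. So Theorem~\ref{thm:products} with $t=0$ answers Question~\ref{q:kus} in the negative.

The bound $1-\eps$ cannot be replaced by $1$. If $d(A)=1$, then for each $y$ the set of $x$ with $x+y-1\in A$ and $xy\in A$ has density $1$. The terms $x_1,y_1,x_2,y_2,\dots$ can therefore be chosen one at a time.

\section{Further discussions and directions}\label{sec:further}

\subsection{Density}
We have not tried to optimize the constant in Theorem~\ref{thm:main}. If $A$ is aperiodic, then for each fixed $y$ the three conditions $x\in A$, $x+y\in A$ and $xy\in A$ each define a set of density $d(A)$. Hence $d(A)>2/3$ forces the pattern.

\begin{question}
What is the supremum of $d(A)$ over the aperiodic sets $A\subset\N$ that contain no triple $\{x,x+y,xy\}$ with $x,y\ge2$?
\end{question}

\subsection{Uniformity}
Theorem~\ref{thm:main}(2) concerns one frequency at a time, while the construction relies on the moving frequencies $2/Q_k$. A hypothesis that is uniform in the frequency would rule out this mechanism.

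\begin{question}
Suppose that $d(A)>0$ and
\[
\sup_{\beta\in\R}\Bigl|\frac1N\sum_{n\le N}\bigl(\one_A(n)-d(A)\bigr)e(\beta n)\Bigr|\longrightarrow0 .
\]
Must $A$ contain a triple $\{x,x+y,xy\}$ with $x,y\ge2$?
\end{question}

\subsection{Polynomial shifts}
Condition (A3) works because the increment of $n^2/Q$ from $x$ to $x+y$ is, up to a small error, a function of $xy$. We do not know a similar identity for shifts that are not monomials.

\begin{question}
For which $P\in\Z[y]$ with $P(0)=0$ does every aperiodic set of positive natural density contain a triple $\{x,x+P(y),xy\}$ with $x,y\ge2$?
\end{question}

\end{document}
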